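\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zb}{\overline{z}}
\newcommand{\hdom}{\stackrel{H}{\prec}}
\newcommand{\heq}{\stackrel{H}{\sim}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Harnack parts beyond the compact case]{Harnack parts of $\rho$-contractions beyond the compact case}
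\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize Harnack domination between arbitrary operators of class $C_\rho$ ($\rho>0$) by the solvability of one operator inequality, with no compactness or spectral hypothesis. When the dominated operator has spectral radius less than one, the criterion becomes an approximate intertwining of two linear pencils. In a class containing all compact $\rho$-contractions, domination is decided by the unimodular eigenspaces, the null spaces of the $\rho$-kernel on the circle, and finitely many null spaces of higher order. Orders up to the rank of the operator suffice, and this bound is optimal for every $\rho\neq1$. We apply these results to truncated shifts of all sizes.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Throughout, $H$ is a complex Hilbert space, $B(H)$ is its algebra of bounded operators, $\D$ is the open unit disc and $\T$ is the unit circle. We write $A[x]=\langle Ax,x\rangle$ and $\Gamma(T)=\sigma(T)\cap\T$, and $r(T)$ is the spectral radius. Fix $\rho>0$. The class $C_\rho(H)$ of \emph{$\rho$-contractions}, due to Sz.-Nagy and Foia\c{s} \cite{SzNF}, consists of the operators $T$ for which some unitary $U$ on a larger Hilbert space satisfies
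\begin{equation}\label{dil}
T^n=\rho P_HU^n|_H\qquad(n\geq1).
\end{equation}
The \emph{$\rho$-numerical radius} $w_\rho(T)$ is the infimum of the $\gamma>0$ with $T/\gamma\in C_\rho(H)$. It is the norm for $\rho=1$ and the numerical radius for $\rho=2$.

Whenever $I-\zb T$ is invertible, the \emph{$\rho$-kernel} of $T$ is
\[
K_z(T)=(I-\zb T)^{-1}+(I-zT^*)^{-1}+(\rho-2)I .
\]
By \cite{CaF}, membership in $C_\rho(H)$ amounts to $r(T)\leq1$ together with $K_z(T)\geq0$ on $\D$. Cassier and Suciu gave several equivalent definitions of Harnack domination in $C_\rho(H)$ \cite[Theorem 3.1]{CaSu}. We use the following one: $S\hdom T$ if, for some $c\geq1$,
\begin{equation}\label{dom}
K_z(S)\leq c^2K_z(T)\qquad(z\in\D).
\end{equation}
Domination in both directions is written $S\heq T$, and the classes of this relation are the \emph{Harnack parts}. The part of $0$ is $\{T:w_\rho(T)<1\}$ \cite[Theorem 4.4]{CaSu}. This leaves the following question.

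\smallskip
\textit{Which data determine the Harnack part of an operator $T$ with $w_\rho(T)=1$?}
\smallskip

For $\rho=1$ much is known, see Ando, Suciu and Timotin \cite{AST} and Badea, Suciu and Timotin \cite{BST}. For general $\rho$, the closest result is due to Cassier, Benharrat and Belmouhoub. It concerns two compact $\rho$-contractions without spectrum on $\T$. Their preprint \cite[Theorem 2.17]{CBB1} states that such operators are Harnack equivalent exactly when their $\rho$-kernels have the same null space at every point of $\T$. The published version \cite[Theorem 1.17]{CBB2} adds a condition on conorms, which is not needed when these null spaces have constant dimension (we follow the account in the introduction of \cite{CaBe}). That criterion has been applied to normalized truncated shifts \cite{CaBe}. For $\rho=2$ their parts are known in sizes $2$ and $3$ \cite{CBB2}, in size $4$ \cite{CNB} and in size $5$ \cite{Ben}. In these sizes the parts consist of nilpotent weighted shifts.

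In Section \ref{sec:main} we first remove both compactness and the spectral hypothesis. Theorem \ref{thm:general} characterizes domination for every pair of $\rho$-contractions by one operator inequality, which involves neither resolvents nor the variable $z$. It also shows that domination always yields a \emph{constant} operator $W$ with $(I-\zb S)W=I-\zb T$ up to an error controlled by the kernel of $T$. When $r(S)<1$, the resulting inequality between polynomials of degree one is sufficient as well. We then return to null spaces. Theorem \ref{thm:jets} treats domination rather than only equivalence, allows unimodular eigenvalues, and replaces the conorm condition by finitely many inclusions of linear spaces. It needs only a Fredholm hypothesis on $T$, which is optimal in the sense of Proposition \ref{prop:optimal}.

Section \ref{sec:ex} shows that the order of the conditions in Theorem \ref{thm:jets} cannot be lowered. In particular, the null space criterion without any further condition holds for all compact $\rho$-contractions with no spectrum on $\T$ if and only if $\rho=1$. Finally, for every size and every $\rho\neq1$, we parametrize the part of the truncated shift by the solutions of a quadratic matrix equation. We do not list all the solutions. For $\rho=2$ we find exponentially many, and one in size $6$ that is not nilpotent.

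The construction in Lemma \ref{lem:storage} is Willems' available storage \cite{Wil}, familiar from the Kalman--Yakubovich--Popov lemma. In infinite dimensions that construction may give unbounded operators \cite{AKP,BGH}; here it gives bounded ones. The operator $X_T$ below goes back to Ando \cite{An} and to Okubo and Ando \cite{OA}.

\section{Main results}\label{sec:main}

The letter $C$ denotes a positive constant which may change from line to line. For a positive form $A$ we often use $A[x+y]\leq2A[x]+2A[y]$.

\subsection{Harnack domination for arbitrary $\rho$-contractions}

For $T\in B(H)$, $x,y\in H$ and $z\in\C$, put
\begin{align*}
q_T(x,y)&=\rho\|y-Tx\|^2+2\re\langle Tx,y-Tx\rangle,\\
Q_z(T)&=\rho I-(\rho-1)(\zb T+zT^*)+(\rho-2)|z|^2T^*T .
\end{align*}
Expanding, we find
\begin{equation}\label{QK}
Q_z(T)[x]=q_T(\zb x,x)=K_z(T)[(I-\zb T)x],
\end{equation}
the last equality being valid when $I-\zb T$ is invertible. The first equality shows that $Q_z(T)[x]=0$ whenever $(I-\zb T)x=0$. If $T\in C_\rho(H)$, then $Q_z(T)\geq0$ on $\overline\D$.

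\begin{theorem}\label{thm:general}
Let $\rho>0$ and $S,T\in C_\rho(H)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $S\hdom T$.
\item[(ii)] There are $c\geq1$ and a positive operator $\Pi\in B(H\oplus H)$ such that
\begin{equation}\label{LMI}
q_S(x',y')+\Pi[y\oplus y']\leq c^2q_T(x,y)+\Pi[x\oplus x']
\end{equation}
for all $x,x',y,y'\in H$ with $y-Tx=y'-Sx'$.
\item[(iii)] There are $W\in B(H)$ and $C>0$ such that the pencil
\[
M_z=(I-\zb S)W-(I-\zb T)
\]
satisfies, for all $x\in H$,
\begin{align}
\|M_zx\|^2+Q_z(S)[Wx]&\leq C\,Q_z(T)[x]\qquad(z\in\T),\label{pencil}\\
K_z(S)[M_zx]&\leq C\,Q_z(T)[x]\qquad(z\in\D).\label{extra}
\end{align}
\end{enumerate}
The infimum of the constants $c$ in \emph{(ii)} is the least constant in \eqref{dom}. If $\Gamma(S)=\emptyset$, then \eqref{extra} can be omitted from \emph{(iii)}.
\end{theorem}

We call $(x,x',y,y')$ \emph{admissible} if $y-Tx=y'-Sx'$. In the variables $x$, $x'$ and $y-Tx$, condition \eqref{LMI} is a single inequality between operators on $H^3$. Two lemmas prepare the proof.

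\begin{lemma}\label{lem:storage}
Let $S,T\in C_\rho(H)$, $\alpha\geq0$ and $0\leq\theta<1$. Assume that $\alpha K_z(S)\leq\theta K_z(T)$ on $\D$. Then there is a positive $\Pi\in B(H\oplus H)$ such that
\[
\alpha q_S(x',y')+\Pi[y\oplus y']\leq q_T(x,y)+\Pi[x\oplus x']
\]
for all admissible $(x,x',y,y')$. If $\alpha=0$, one can take $\Pi$ of the form $X_T\oplus0$.
\end{lemma}

\begin{proof}
Let $m$ be normalized Lebesgue measure on $\T$. On finitely supported sequences in $H$, consider the positive form
\begin{align*}
\cE_T[(v_0,v_1,\dots)]&=\lim_{r\to1}\int_\T K_{r\zeta}(T)\Big[\sum_k\overline\zeta^{\,k}v_k\Big]dm(\zeta)\\
&=\rho\sum_k\|v_k\|^2+2\re\sum_{j<k}\langle T^{k-j}v_j,v_k\rangle .
\end{align*}
The hypothesis gives $\alpha\cE_S\leq\theta\cE_T$. For $v=(v_1,v_2,\dots)$ write $(x,v)=(x,v_1,v_2,\dots)$, and set
\[
\Phi(x,x';v)=\alpha\big(\cE_S[(x',v)]-\rho\|x'\|^2\big)-\big(\cE_T[(x,v)]-\rho\|x\|^2\big).
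\]
Then $\Phi(x,x';v)=2\re\ell(x\oplus x',v)-\mathcal B[v]$, where, in terms of the polarized forms,
\begin{align*}
\ell(x\oplus x',v)&=\alpha\cE_S\big((x',0),(0,v)\big)-\cE_T\big((x,0),(0,v)\big),\\
\mathcal B[v]&=\cE_T[(0,v)]-\alpha\cE_S[(0,v)]\geq(1-\theta)\cE_T[(0,v)].
\end{align*}
The Cauchy--Schwarz inequality for $\cE_S$ and for $\cE_T$ gives
\[
|\ell(x\oplus x',v)|\leq\sqrt\rho\,\big(\sqrt\alpha\|x'\|+\|x\|\big)\cE_T[(0,v)]^{1/2}\leq C\|x\oplus x'\|\,\mathcal B[v]^{1/2}.
\]
Let $\mathcal L$ be the Hilbert space obtained from $\mathcal B$ by separation and completion. By the Riesz theorem, $\ell(x\oplus x',v)=\langle\Lambda(x\oplus x'),v\rangle_{\mathcal L}$ for a bounded operator $\Lambda:H\oplus H\to\mathcal L$. With $\Pi=\Lambda^*\Lambda$ we obtain
\[
\sup_v\Phi(x,x';v)=\Pi[x\oplus x'] .
\]
This does not depend on $x'$ when $\alpha=0$.

Now let $y-Tx=y'-Sx'=v_1$. The explicit formula for $\cE_T$ gives
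\[
\cE_T[(x,v_1,v_2,\dots)]-\rho\|x\|^2=q_T(x,y)+\cE_T[(y,v_2,\dots)]-\rho\|y\|^2,
\]
and likewise for $S$. Hence
\[
\alpha q_S(x',y')-q_T(x,y)+\Phi(y,y';(v_2,v_3,\dots))=\Phi(x,x';v)\leq\Pi[x\oplus x'] .
\]
Taking the supremum over $(v_2,v_3,\dots)$ finishes the proof.
\end{proof}

The case $\alpha=0$ attaches to each $T\in C_\rho(H)$ an operator $X_T\geq0$ for which the form
\[
r_T(x,y)=q_T(x,y)+X_T[x]-X_T[y]
\]
is positive on $H\oplus H$. The operator of this form is
\begin{equation}\label{RT}
R_T=\begin{pmatrix}X_T+(\rho-2)T^*T&-(\rho-1)T^*\\-(\rho-1)T&\rho I-X_T\end{pmatrix}\geq0 .
\end{equation}
In particular $X_T\leq\rho I$. Note also that $r_T(\zb y,y)=Q_z(T)[y]$ for $z\in\T$.

\begin{lemma}\label{lem:lower}
Let $T\in C_\rho(H)$. There is $\delta>0$ such that $Q_z(T)\geq\delta(1-|z|)I$ on $\D$. Consequently, if \eqref{pencil} holds on $\T$, then it holds on $\overline\D$ with another constant.
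\end{lemma}

\begin{proof}
Take $U$ as in \eqref{dil}, and put $h=(I-\zb T)x$ and $\xi=(I-\zb U)^{-1}h$. Summing the power series gives
\[
Q_z(T)[x]=K_z(T)[h]=\rho(1-|z|^2)\|\xi\|^2,\qquad \rho P_H\xi=x+(\rho-1)h .
\]
As $\|h\|\leq2\|\xi\|$, we get $\|x\|\leq(\rho+2|\rho-1|)\|\xi\|$, which proves the first assertion. When $\zeta\in\T$ is replaced by $r\zeta$, each side of \eqref{pencil} changes by at most $C(1-r)\|x\|^2$. This is at most $C\delta^{-1}Q_{r\zeta}(T)[x]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i)$\Rightarrow$(ii). Suppose that \eqref{dom} holds with the constant $c_0$, and let $c>c_0$. Apply Lemma \ref{lem:storage} with $\alpha=c^{-2}$ and $\theta=c_0^2/c^2$, and multiply by $c^2$.

(ii)$\Rightarrow$(i). Given $z\in\D$ and $h\in H$, put $y=(I-\zb T)^{-1}h$ and $y'=(I-\zb S)^{-1}h$. Then $(\zb y,\zb y',y,y')$ is admissible. By \eqref{QK} and \eqref{LMI},
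\[
K_z(S)[h]+(1-|z|^2)\Pi[y\oplus y']\leq c^2K_z(T)[h].
\]
So \eqref{dom} holds with the same $c$. These two steps also prove the statement about constants.

(ii)$\Rightarrow$(iii). We shall get $W$ by completing a square. For this we first modify $\Pi$ so that its lower right entry becomes invertible.

The second component of $R_T(x\oplus y)$ is
\[
(I-X_T)y+(\rho-1)(y-Tx),
\]
and its squared norm is at most $\|R_T\|\,r_T(x,y)$. For an admissible quadruple, the term $(\rho-1)(y-Tx)$ cancels when we subtract this vector from the corresponding one for $S$. Hence there is $\varepsilon>0$ such that
\[
\Delta(y,y'):=\varepsilon\|(I-X_S)y'-(I-X_T)y\|^2\leq\tfrac12r_S(x',y')+\tfrac12r_T(x,y)
\]
for all admissible quadruples. Define a selfadjoint operator $\Omega$ on $H\oplus H$ by
\[
\Omega[x\oplus x']=\Pi[x\oplus x']+X_S[x']-c^2X_T[x]+\Delta(x,x').
\]
Rewrite \eqref{LMI} in terms of $r_S$ and $r_T$, add the estimate for $\Delta(y,y')$, and use $\Delta(x,x')\geq0$. The result is
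\begin{equation}\label{Omega}
\tfrac12r_S(x',y')+\Omega[y\oplus y']\leq(c^2+\tfrac12)\,r_T(x,y)+\Omega[x\oplus x'] .
\end{equation}
The lower right entry $P$ of $\Omega$ satisfies $P\geq X_S+\varepsilon(I-X_S)^2$. Since $t+\varepsilon(1-t)^2>0$ on $[0,\rho]$, the operator $P$ is positive and invertible. With $W=-P^{-1}\Omega_{21}$ we therefore have
\[
\Omega[x\oplus x']=P[x'-Wx]+A[x]
\]
for some selfadjoint $A\in B(H)$.

Let $z\in\T$ and $y\in H$. The quadruple $(\zb y,\ \zb Wy,\ y,\ Wy-M_zy)$ is admissible, and $A[\zb y]=A[y]$. So \eqref{Omega} becomes
\[
\tfrac12r_S(\zb Wy,Wy-M_zy)+P[M_zy]\leq(c^2+\tfrac12)\,Q_z(T)[y].
\]
Moreover,
\[
Q_z(S)[Wy]=r_S(\zb Wy,Wy)\leq2r_S(\zb Wy,Wy-M_zy)+2\rho\|M_zy\|^2 .
\]
These two inequalities give \eqref{pencil}. We already know that (ii) implies \eqref{dom}. Thus, for $z\in\D$,
\[
K_z(S)[M_zx]\leq2Q_z(S)[Wx]+2c^2Q_z(T)[x],
\]
and \eqref{extra} follows from Lemma \ref{lem:lower}.

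(iii)$\Rightarrow$(i). By Lemma \ref{lem:lower}, \eqref{pencil} holds in $\D$. If $\Gamma(S)=\emptyset$, then $K_z(S)$ is bounded on $\D$, so that \eqref{extra} is a consequence of \eqref{pencil}. In all cases, for $z\in\D$ any $h\in H$ can be written as $h=(I-\zb T)x=(I-\zb S)Wx-M_zx$. Therefore
\[
K_z(S)[h]\leq2Q_z(S)[Wx]+2K_z(S)[M_zx]\leq C\,Q_z(T)[x]=C\,K_z(T)[h].\qedhere
\]
\end{proof}

Let $P_z(\lambda)=(1-|z|^2)/|1-\zb\lambda|^2$. If $S\in C_\rho(H)$ and $\lambda\in\Gamma(S)$, there are unit vectors $y_n$ with $(S-\lambda)y_n\to0$. For any such sequence,
\begin{equation}\label{approx}
K_z(S)[y_n]\longrightarrow P_z(\lambda)+\rho-1\qquad(z\in\D).
\end{equation}
Hence $\Gamma(S)=\emptyset$ if $K_z(S)$ is bounded on $\D$. The same conclusion holds whenever $\rho<1$, since the limit would be negative for $z$ near $-\lambda$. We obtain the following.

\begin{corollary}\label{cor:pencil}
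Let $S,T\in C_\rho(H)$ with $\Gamma(T)=\emptyset$. Then $S\hdom T$ if and only if $\Gamma(S)=\emptyset$ and \eqref{pencil} holds for some $W\in B(H)$ and $C>0$. For $\rho<1$, both spectral conditions are automatic.
\end{corollary}

\begin{remark}
(1) The condition $\Gamma(S)=\emptyset$ for omitting \eqref{extra} cannot be weakened. For $T=0$, \eqref{pencil} holds with $W=0$ for every $S$, whereas $S\hdom0$ forces $\Gamma(S)=\emptyset$.

(2) For $\rho=1$, averaging \eqref{pencil} over $\T$ gives $\|(W-I)x\|^2\leq C(I-T^*T)[x]$, so one may take $W=I$. Then \eqref{pencil} is the Z-domination of \cite[Lemma 1]{AST}. For $\rho=2$ the choice $W=I$ is not always possible. If $T$ is the truncated shift of Section \ref{sec:ex}, the spaces $\ker Q_z(T)$ span $\C^n$, so this choice forces $S=T$.
\end{remark}

\subsection{Unimodular eigenvalues and Harnack domination}

A $\rho$-contraction $T$ is \emph{quasi-compact} if $T-\lambda$ is Fredholm for all $\lambda\in\T$. The following reduction is essentially contained in \cite[Section 2.1]{CBB1}.

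For such a $T$, each point of $\Gamma(T)$ is a Fredholm point on the boundary of $\sigma(T)$, hence an isolated eigenvalue of finite multiplicity. If $Tx=\lambda x$ with $\lambda\in\T$, then $Q_\lambda(T)[x]=0$, and so $0=Q_\lambda(T)x=x-\lambda T^*x$. Thus these eigenspaces reduce $T$. We get $T=T_u\oplus T_0$, where $T_u$ is unitary on a finite-dimensional space $E$ and $r(T_0)<1$. Writing $E_\lambda(T)$ for the orthogonal projection onto $\ker(T-\lambda)$, we have
\begin{equation}\label{split}
K_z(T)=\sum_{\lambda\in\Gamma(T)}P_z(\lambda)E_\lambda(T)+\tK_z(T),\quad \tK_z(T)=(\rho-1)I_E\oplus K_z(T_0).
\end{equation}
The function $\tK_z(T)$ is harmonic near $\overline\D$. It is positive on $\overline\D$, since $E=\{0\}$ if $\rho<1$. It agrees with $K_z(T)$ on $\T\setminus\Gamma(T)$.

Let $\cF_\rho(H)$ be the set of $T\in C_\rho(H)$ such that $Q_z(T)$ is Fredholm for all $z\in\T$. It contains every compact $\rho$-contraction. More generally, by Lemma \ref{lem:lower}, it contains every $\rho$-contraction which is a compact perturbation of an operator with $w_\rho<1$.

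\begin{proposition}\label{prop:periph}
Let $S,T\in C_\rho(H)$.
\begin{enumerate}
\item[(i)] $T\in\cF_\rho(H)$ if and only if $T$ is quasi-compact and $\tK_z(T)$ is Fredholm for all $z\in\T$.
\item[(ii)] Let $T$ be quasi-compact. Then $S\hdom T$ if and only if $S$ is quasi-compact, $\ker(S-\lambda)\subseteq\ker(T-\lambda)$ for all $\lambda\in\T$, and $\tK_z(S)\leq C\tK_z(T)$ on $\T$ for some $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\lambda\in\T$, the operator $T-\lambda$ is a limit of invertible operators, so it has index zero if it is semi-Fredholm. Hence, if it is not Fredholm, there is a weakly null sequence of unit vectors $y_n$ with $(T-\lambda)y_n\to0$.

(i) For such a sequence $Q_\lambda(T)[y_n]\to0$ by \eqref{QK}, so the positive operator $Q_\lambda(T)$ is not Fredholm. Thus the elements of $\cF_\rho(H)$ are quasi-compact. For quasi-compact $T$ we have, by continuity, $Q_z(T)=(I-\zb T)^*\tK_z(T)(I-\zb T)$ on all of $\T$. This proves (i).

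(ii) Assume \eqref{dom}. If $S-\lambda$ were not Fredholm, we could take a sequence $y_n$ as above for $S$. The projections $E_\mu(T)$ have finite rank. So \eqref{approx} and \eqref{split} would show that $P_z(\lambda)$ is bounded on $\D$, which is false. Hence $S$ is quasi-compact.

Multiplying \eqref{dom} at $z=r\lambda$ by $1-r$ and letting $r\to1$ gives $E_\lambda(S)\leq c^2E_\lambda(T)$, which is the inclusion of eigenspaces. Passing to the boundary gives $\tK_z(S)\leq c^2\tK_z(T)$ outside a finite subset of $\T$, hence on $\T$.

Conversely, the inequality for $\tK$ extends to $\D$ by the Poisson formula, and \eqref{split} gives \eqref{dom}.
\end{proof}

\subsection{Null spaces of higher order and Harnack parts}

Let $T$ be a quasi-compact $\rho$-contraction, $\zeta\in\T$ and $k\geq1$. The \emph{null space of order $k$}, denoted $\cN_k(T,\zeta)$, is the linear space of $H$-valued polynomials $p$ of degree less than $k$ such that
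\[
\tK_{\zeta e^{it}}(T)[p(t)]=O(t^{2k})\qquad(t\to0,\ t\in\mathbb R).
\]
A nonnegative analytic function can only vanish to even order, so $\cN_1(T,\zeta)=\ker\tK_\zeta(T)$.

Suppose that $T\in\cF_\rho(H)$, and put $A(t)=\tK_{\zeta e^{it}}(T)$ and $d=\dim\ker A(0)$. This is an analytic family of positive operators, and $A(0)$ is Fredholm. Rellich's theorem \cite[II.6.2 and VII.3.1]{Ka} gives, for small $t$, orthonormal vectors $\varphi_1(t),\dots,\varphi_d(t)$ and numbers $\mu_j(t)\geq0$, all analytic in $t$, such that
\begin{equation}\label{rellich}
A(t)\varphi_j(t)=\mu_j(t)\varphi_j(t),\qquad\mu_j(0)=0,
\end{equation}
while $A(t)$ is uniformly bounded below on the orthogonal complement of these vectors. Each $\mu_j$ is either identically zero or has a zero of even order $2m_j$ at $t=0$. Let $m_T(\zeta)$ be the largest of these $m_j$, or $0$ if there is none.

Then $m_T(\zeta)=0$ exactly when $\dim\ker\tK_z(T)$ is constant near $\zeta$ on $\T$. By \eqref{rellich}, $m_T$ vanishes on a punctured neighbourhood of every point. So it vanishes outside a finite set.

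\begin{theorem}\label{thm:jets}
Let $\rho>0$, $T\in\cF_\rho(H)$ and $S\in C_\rho(H)$. Then $S\hdom T$ if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] $S$ is quasi-compact and $\ker(S-\lambda)\subseteq\ker(T-\lambda)$ for all $\lambda\in\T$.
\item[(b)] $\ker\tK_z(T)\subseteq\ker\tK_z(S)$ for all $z\in\T$.
\item[(c)] $\cN_k(T,\zeta)\subseteq\cN_k(S,\zeta)$ for the finitely many pairs $(k,\zeta)$ with $2\leq k\leq m_T(\zeta)$.
\end{enumerate}
In that case the inclusion in \emph{(c)} holds for all $k$ and $\zeta$. If $T$ has finite rank, then
\begin{equation}\label{rank}
\sum_{\zeta\in\T}m_T(\zeta)\leq\rank T .
\end{equation}
\end{theorem}

\begin{proof}
If $S\hdom T$, Proposition \ref{prop:periph} gives (a) and all the inclusions.

Assume (a), (b) and (c). Fix $\zeta\in\T$, keep the notation of \eqref{rellich}, and put $B(t)=\tK_{\zeta e^{it}}(S)$. We claim that $B(t)[\varphi_j(t)]\leq C\mu_j(t)$ for small $t$. If $\mu_j\equiv0$, this is (b). Otherwise, let $p$ be the Taylor polynomial of $\varphi_j$ of degree $m_j-1$. Since $\varphi_j-p=O(t^{m_j})$, we have $p\in\cN_{m_j}(T,\zeta)$. By (b) or (c), $p\in\cN_{m_j}(S,\zeta)$. Hence $B(t)[\varphi_j(t)]=O(t^{2m_j})$, which proves the claim.

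For $h=\sum_jc_j\varphi_j(t)+h'$, with $h'$ orthogonal to all the $\varphi_j(t)$, we now get
\begin{align*}
B(t)[h]&\leq(d+1)\Big(\sum_j|c_j|^2B(t)[\varphi_j(t)]+B(t)[h']\Big)\\
&\leq C\Big(\sum_j|c_j|^2\mu_j(t)+A(t)[h']\Big)=C\,A(t)[h].
\end{align*}
By compactness of $\T$, we have $\tK_z(S)\leq C\tK_z(T)$ on $\T$. Proposition \ref{prop:periph} gives $S\hdom T$.

It remains to prove \eqref{rank}. The finite-dimensional space $\operatorname{ran}T_0+\operatorname{ran}T_0^*$ reduces $T$, and $\tK_z(T)$ is constant on its orthogonal complement. So we may assume that $\dim H<\infty$ and $r(T)<1$. Let $s$ be the maximal rank of $Q_z(T)$ on $\T$, and let $f(z)$ be the sum of its principal minors of size $s$. Then $f(z)$ is the product of the $s$ largest eigenvalues of $Q_z(T)$, and $f\not\equiv0$.

On $\T$, the coefficients of $z$ and $\zb$ in $Q_z(T)$ have rank at most $\rank T$. So $f$ is a trigonometric polynomial of degree at most $\rank T$, and it has at most $2\rank T$ zeros, counted with multiplicity. By \eqref{QK} and the min-max principle, the ordered eigenvalues of $Q_z(T)$ and $K_z(T)$ are comparable, uniformly on $\T$. Hence $f$ vanishes at $\zeta$ to order at least $2m_T(\zeta)$.
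\end{proof}

\begin{corollary}\label{cor:parts}
The Harnack part of $T\in\cF_\rho(H)$ consists of the operators $S\in\cF_\rho(H)$ such that
\[
\ker(S-\zeta)=\ker(T-\zeta)\quad\text{and}\quad\cN_k(S,\zeta)=\cN_k(T,\zeta)
\]
for all $\zeta\in\T$ and $k\geq1$. It is enough to check $k=1$ if $m_S\leq1$ and $m_T\leq1$. The same is true if $\dim\ker\tK_z(T)$ is constant on $\T$, which is always the case for $\rho=1$.
\end{corollary}

\begin{proof}
A positive operator which dominates a positive Fredholm operator is Fredholm. So, by Proposition \ref{prop:periph}, the part of $T$ lies in $\cF_\rho(H)$. Now apply Theorem \ref{thm:jets} in both directions. Equal null spaces of constant dimension give $m_S=m_T=0$. For $\rho=1$ the dimension is constant because $Q_z(T_0)=I-T_0^*T_0$ on $\T$.
\end{proof}

Among hypotheses which are insensitive to compact perturbations, the Fredholm hypothesis is the weakest possible.

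\begin{proposition}\label{prop:optimal}
Let $H$ be separable, and let $T$ be a quasi-compact $\rho$-contraction which is not in $\cF_\rho(H)$. Then there is $T'\in C_\rho(H)$ such that $T'-T$ is compact, $\Gamma(T')=\emptyset$ and $\cN_k(T',\zeta)=\cN_k(0,\zeta)=\{0\}$ for all $k$ and $\zeta$, but $T'$ is not Harnack equivalent to $0$.
\end{proposition}

\begin{proof}
We first find a compact perturbation $T'$ of $T$ such that
\begin{equation}\label{strict}
Q_z(T')[y]>0\qquad(y\neq0,\ 0<|z|\leq1).
\end{equation}
Choose $0\leq A\leq I$ with $I-A$ compact and injective. For $\rho=1$, take $T'=TA$.

For $\rho\neq1$, the function $f(t)=\big((\rho-t)/(1+(\rho-2)t)\big)^{1/2}$ is continuous on $[0,\rho]$. Let $B\in B(H)$, and let $0\leq X\leq\rho I$ have spectral measure $\mathsf E$. Completing the square in the spectral representation of $X$ gives
\[
\inf_y\big(q_B(x,y)-X[y]\big)=-\int f^{-2}\,d\langle \mathsf EBx,Bx\rangle\in[-\infty,0].
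\]
Since $r_T\geq0$, it follows that $T=f(X_T)\Theta X_T^{1/2}$ for a contraction $\Theta$; this is the factorization of \cite{OA}. Put
\[
X=AX_TA+\tfrac\rho2(I-A^2),\qquad T'=f(X)\Theta AX^{1/2}.
\]
Then $0\leq X\leq\rho I$, $X$ is injective, and both $X-X_T$ and $T'-T$ are compact. For $x\neq0$, the same formula gives
\[
q_{T'}(x,y)-X[y]\geq-\|\Theta AX^{1/2}x\|^2>-X[x].
\]
Taking $x=\zb y$ yields \eqref{strict}.

For $|z|\leq1$, the operator $I-\zb T'$ is Fredholm of index zero, and it is injective by \eqref{strict}. So $r(T')<1$ and $T'\in C_\rho(H)$. The lowest nonzero coefficient of an element of $\cN_k(T',\zeta)$ would lie in $\ker K_\zeta(T')$, which is trivial by \eqref{strict}. Finally, $T'\notin\cF_\rho(H)$, so $T'$ is not in the part of $0$ by Corollary \ref{cor:parts}.
\end{proof}

\section{Examples of Harnack parts for matrices with $\rho$-numerical radius one}\label{sec:ex}

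Let $n\geq2$, and let $J$ be the Jordan block on $\C^n$: $Je_1=0$ and $Je_k=e_{k-1}$ for $k\geq2$. By \eqref{rank}, null spaces of order at most $n$ are enough to decide domination in $C_\rho(\C^n)$. We begin by showing that order $n$ is needed.

\begin{theorem}\label{thm:sharp}
Let $\rho\neq1$ and $n\geq2$. There are unitarily equivalent $S,T\in C_\rho(\C^n)$, with $w_\rho(T)=1$ and $r(T)<1$, such that
\[
\cN_k(S,\zeta)=\cN_k(T,\zeta)\qquad(\zeta\in\T,\ 1\leq k\leq n-1),
\]
and neither of them Harnack dominates the other.
\end{theorem}

\begin{proof}
Let $B_0=I+2J$. Expanding the tridiagonal determinant gives
\[
\det(B_0^*B_0-I)=-2^n(n-1)\neq0.
\]
The function $\alpha(t)=t-(\rho-2)(\rho-1)^{-2}t^2$ is positive on $(0,\rho]$. Hence $\psi(t)=(\rho-t)/\alpha(t)$ maps $(0,\rho)$ onto $(0,\infty)$. Choose a selfadjoint $A$ with spectrum in $(0,\rho)$ and $\psi(A)=B_0^*B_0$. Put
\[
B=\alpha(A)^{-1/2}B_0\,\alpha(A)^{1/2},\qquad T=\frac{AB}{\rho-1},\qquad Z=I-\frac{A}{\rho-1}.
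\]
The matrix $Z$ is invertible. This is clear for $\rho<1$, and for $\rho>1$ it follows from $\psi(\rho-1)=1\notin\sigma(B_0^*B_0)$. Using $B^*\alpha(A)B=\rho I-A$, we find
\begin{align}
Q_z(T)&=(I-\zb B)^*A(I-\zb B)+(1-|z|^2)(\rho I-A),\label{ex1}\\
I-\zb T&=Z+(\rho-1)^{-1}A(I-\zb B).\label{ex2}
\end{align}

Take a basis $x_0,\dots,x_{n-1}$ with $(B-I)x_j=x_{j-1}$, where $x_{-1}=0$. By \eqref{ex1}, $Q_z(T)$ is positive definite on $\overline\D\setminus\{1\}$, and $\ker Q_1(T)=\C x_0$. By \eqref{ex2}, $(I-T)x_0=Zx_0\neq0$. Hence $I-\zb T$ is injective on $\overline\D$. It follows that $r(T)<1$ and $T\in C_\rho(\C^n)$. As $Q_1(T)$ is singular, Lemma \ref{lem:lower} gives $w_\rho(T)=1$.

For $z=e^{it}$, let $x(z)=\sum_{j<n}(z-1)^jx_j$ and $h(z)=Zx(z)$. Then
\[
(I-\zb B)x(z)=\zb(z-1)^nx_{n-1}.
\]
By \eqref{ex2}, $h(z)=(I-\zb T)x(z)+O(t^n)$. So \eqref{ex1} gives $K_z(T)[h(z)]=O(t^{2n})$. Since $h(1)$ spans $\ker K_1(T)$, the form $K_z(T)$ is uniformly bounded below on $h(z)^\perp$ for small $t$. Consequently, uniformly in $g\in\C^n$ and in small $t$,
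\begin{equation}\label{dist}
K_z(T)[g]+t^{2n}\|g\|^2\asymp\operatorname{dist}(g,\C h(z))^2+t^{2n}\|g\|^2,
\end{equation}
where $\asymp$ means that each side is at most a constant times the other.

Let $V$ be the orthogonal reflection in the hyperplane spanned by $Zx_0,\dots,Zx_{n-2}$, and put $S=VTV$. Then \eqref{dist} holds for $S$, with $Vh(z)$ in place of $h(z)$. Moreover,
\[
Vh(z)-h(z)=(z-1)^{n-1}w,\qquad\text{with } w\neq0 \text{ and } w\perp h(1).
\]
So the angle between the lines $\C h(z)$ and $\C Vh(z)$ is comparable to $|t|^{n-1}$. By \eqref{dist}, $\cN_k(S,1)=\cN_k(T,1)$ for $k\leq n-1$. At the other points of $\T$ all these spaces are trivial. On the other hand, $K_z(S)[h(z)]\asymp t^{2n-2}$, so $T$ does not dominate $S$. Conjugating by $V$ shows that $S$ does not dominate $T$.
\end{proof}

\begin{example}
For $\rho=n=2$ one can take $T=\frac12\begin{pmatrix}2&1\\-1&1\end{pmatrix}$ and $S=T^*$. Here $r(T)=\sqrt3/2$, and
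\[
Q_{e^{it}}(T)=\begin{pmatrix}2-2\cos t&i\sin t\\-i\sin t&2-\cos t\end{pmatrix}
\]
has determinant $3(1-\cos t)^2$. As $K_z(T^*)=K_{\zb}(T)$, both kernels have null space $\C e_2$ at $z=1$ and are invertible elsewhere on $\T$. From $Q_{e^{it}}(T)[e_1+ite_2]=O(t^4)$ and \eqref{QK} we get $e_2+ite_1\in\cN_2(T,1)$, and hence $e_2-ite_1\in\cN_2(T^*,1)$. Neither space contains both polynomials, because $e_1\notin\ker K_1(T)$. So $T$ and $T^*$ lie in different Harnack parts.
\end{example}

We turn to the normalized truncated shift $N=aJ$, where $a=1/w_\rho(J)$ and $\rho\neq1$. For $z\in\T$, the matrix $\diag(z,\dots,z^n)$ conjugates $Q_1(N)$ to $Q_z(N)$. The matrix $Q_1(N)$ is singular, since otherwise $(1+\varepsilon)N$ would be a $\rho$-contraction for small $\varepsilon>0$. It is also real, positive and tridiagonal, with nonzero entries next to the diagonal. By the Perron--Frobenius theorem, its null space is spanned by a real vector $(u_1,\dots,u_n)$ with no zero coordinate. Put $u_{n+1}=0$ and
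\[
D_0=\diag(u_k),\qquad D=\diag(u_k-au_{k+1}),\qquad e(z)=\sum_{k=1}^nz^ke_k .
\]
Then $\ker Q_z(N)=\C D_0e(z)$ and $(I-\zb N)D_0e(z)=De(z)$ on $\T$. Thus $\ker K_z(N)=\C De(z)$, a space studied in detail in \cite{CaBe}.

\begin{theorem}\label{thm:shift}
Let $\rho\neq1$ and $n\geq2$. Consider the invertible matrices $G$ for which $L=(\rho-1)G^*(G-D)$ satisfies $0\leq L\leq\rho G^*G$, $\ker L=\C e_n$ and
\begin{equation}\label{quad}
L+J^*LJ=\rho G^*G+(\rho-2)J^*(G-D)^*(G-D)J .
\end{equation}
The map $G\mapsto(G-D)JG^{-1}$ is a bijection from this set onto the Harnack part of $N$.
\end{theorem}

\begin{proof}
If $SG=(G-D)J$, $L=L^*$ and \eqref{quad} holds, then $(\rho-1)G^*SG=LJ$, and expansion gives
\begin{equation}\label{fact}
G^*Q_z(S)G=(I-\zb J)^*L(I-\zb J)+(1-|z|^2)(\rho G^*G-L).
\end{equation}

Let $S\heq N$. Then $r(S)<1$. Take $W$ as in \eqref{pencil} for $S\hdom N$, and put $G=WD_0$. Applying \eqref{pencil} to $D_0e(z)$, we get
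\begin{equation}\label{Ge}
(I-\zb S)Ge(z)=De(z),\qquad Q_z(S)[Ge(z)]=0\qquad(z\in\T).
\end{equation}
Comparing coefficients gives $SG=(G-D)J$ and $(G-D)e_n=0$. In the same way, $N\hdom S$ provides $W'$ with $(I-\zb N)W'Ge(z)=De(z)$. Thus $W'G=D_0$, and $G$ is invertible.

By \eqref{Ge}, the positive operator $R_S$ of \eqref{RT} annihilates $\zb Ge(z)\oplus Ge(z)$. Its second row gives $(\rho I-X_S)G=(\rho-1)(G-D)$. Hence $L=G^*(\rho I-X_S)G$, and so $0\leq L\leq\rho G^*G$. Its first row, multiplied by $zG^*$, gives
\[
\big(\rho G^*G-L+(\rho-2)G^*S^*SG\big)e(z)=zJ^*Le(z)=J^*LJe(z),
\]
where we used $Le_n=0$. This is \eqref{quad}. Finally, $\ker Q_1(S)$ has dimension one, so $\ker L=\C e_n$ by \eqref{fact}.

Conversely, let $G$ be as in the statement and let $S=(G-D)JG^{-1}$. Put $y_z=(I-\zb J)^{-1}e_n$. By \eqref{fact}, $Q_z(S)\geq0$ on $\overline\D$ and $\ker Q_z(S)\subseteq\C Gy_z$, with equality on $\T$. Since $(G-D)e_n=0$, we have
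\[
(I-\zb S)Gy_z=\big((G-D)(I-\zb J)+D\big)y_z=Dy_z,
\]
and the last coordinate of this vector is $u_n\neq0$. So $I-\zb S$ is invertible on $\overline\D$, and $S\in C_\rho(\C^n)$. On $\T$ we have $y_z=\zb^ne(z)$, and therefore $\ker K_z(S)=\C De(z)=\ker K_z(N)$. Corollary \ref{cor:parts} gives $S\heq N$. The identity $Ge(z)=(I-\zb S)^{-1}De(z)$ shows that $S$ determines $G$.
\end{proof}

From now on $\rho=2$. With $\omega=\pi/(n+1)$ we have $a=1/\cos\omega$, and we may take $u_k=-\cot\omega\,\sin k\omega$. Then $D=\diag(d_k)$ with $d_k=\cos k\omega$. The conditions of Theorem \ref{thm:shift} reduce to
\begin{equation}\label{two}
G^*(G-D)=L,\quad G^*(G+D)=J^*LJ,\quad L\geq0,\quad\ker L=\C e_n .
\end{equation}
Indeed, these give $2G^*G=L+J^*LJ$, so that $G$ is invertible and $L\leq2G^*G$. Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers.

\begin{corollary}
The Harnack part of $N$ in $C_2(\C^n)$ contains at least $F_{\lfloor n/2\rfloor+1}$ weighted shifts, no two of which are unitarily equivalent.
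\end{corollary}

\begin{proof}
Let $h_0=h_n=0$, $h_1,\dots,h_{n-1}>0$ and $L=\diag(h_1,\dots,h_n)$. A real matrix $G=\diag(g_k)$ solves \eqref{two} when $2g_k^2=h_{k-1}+h_k$ and $2g_kd_k=h_{k-1}-h_k$. Such numbers $g_k$ exist if
\begin{equation}\label{rec}
(h_k-h_{k-1})^2=2d_k^2(h_k+h_{k-1})\qquad(1\leq k\leq n).
\end{equation}
Let $\nu=\lfloor n/2\rfloor$. Since $d_{n+1-k}=-d_k$, it suffices to solve \eqref{rec} for $k\leq\nu$ and to set $h_{n-k}=h_k$.

We have $h_1=2d_1^2$. For $2\leq k\leq\nu$, equation \eqref{rec} has two distinct real roots $h_k$. The larger exceeds $2d_k^2$, and the smaller is positive if $h_{k-1}>2d_k^2$. As $d_1>\dots>d_\nu>0$, every sequence of choices which never takes the smaller root twice in a row is allowed. There are $F_{\nu+1}$ such sequences.

The resulting operator is a weighted shift whose weights have squares
\[
\frac{4h_k^2}{(h_{k-1}+h_k)(h_k+h_{k+1})}\qquad(1\leq k\leq n-1).
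\]
These numbers determine the $h_k$ recursively. They are unitary invariants, because a unitary intertwining two such shifts preserves the null spaces of their powers and is therefore diagonal.
\end{proof}

For $n\leq5$ this count agrees with the lists in \cite{CBB2,CNB,Ben}. In size $6$ a new kind of element appears.

\begin{example}
The Harnack part of $N$ in $C_2(\C^6)$ contains a matrix which is not nilpotent. Put
\[
\lambda=\frac{2d_1^2}{d_2^2}\approx4.176,\qquad s=\sqrt{\lambda+\tfrac14}\approx2.104,\qquad
\gamma=\frac{\lambda+1}{2s}\cdot\frac{d_2^2-d_3^2}{d_2^2+d_3^2}\approx0.952,
\]
and $\tau=\sqrt{1-\gamma^2}>0$. Let $Y$ be the symmetric matrix with $Ye_1=-e_1$ and $Ye_6=e_6$ which acts on $\operatorname{span}\{e_2,e_4\}$ and on $\operatorname{span}\{e_3,e_5\}$, respectively, by
\[
-\tfrac12I+s\begin{pmatrix}\gamma&\tau\\\tau&-\gamma\end{pmatrix}
\qquad\text{and}\qquad
\tfrac12I+s\begin{pmatrix}\gamma&-\tau\\-\tau&-\gamma\end{pmatrix}.
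\]
Then $Y^2+Y=\lambda I$ on the first plane and $Y^2-Y=\lambda I$ on the second. Take $G=YD$. The nonzero entries of $L=D(Y^2-Y)D$ are
\begin{gather*}
L_{11}=L_{55}=2d_1^2,\qquad L_{33}=\lambda d_3^2,\qquad L_{24}=L_{42}=2s\tau d_2d_3,\\
L_{22}=L_{44}=d_2^2(\lambda+1-2s\gamma)=d_3^2(\lambda+1+2s\gamma).
\end{gather*}
The matrix $D(Y^2+Y)D$ has the same entries with both indices increased by one, so it equals $J^*LJ$. Since $\lambda+1>2s$, we have $L\geq0$ and $\ker L=\C e_6$. Thus \eqref{two} holds, and $S=(G-D)JG^{-1}\heq N$.

The matrix $S$ is similar to $(I-Y^{-1})DJD^{-1}$. In the trace of the square of the latter, only the index pairs $\{3,4\}$ and $\{4,5\}$ contribute. With $\kappa=(s\gamma-\frac12)/\lambda\approx0.360$ and $d_2/d_3\approx2.802$, we find
\[
\operatorname{tr}S^2=\frac{2s\tau}{\lambda}\Big((1-\kappa)\frac{d_2}{d_3}-(1+\kappa)\frac{d_3}{d_2}\Big)>0 .
\]
\end{example}

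\end{document}
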